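\documentclass[tbtags,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kbnd}{\mathfrak p}
\newcommand{\core}{\mathfrak c}
\newcommand{\s}{\mathfrak s}
\newcommand{\hh}{\mathbf h}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\shape}{shape}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Affine set-valued tableaux by way of the abacus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Morse's theorem that affine set-valued tableaux
generate the affine Grothendieck polynomials of grassmannian permutations.
On the abacus of a core, the tableau attached to a cyclically decreasing
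factorization is found by sorting the solution of a one-line recurrence.
We also give short proofs of her strip characterization, Pieri rules and
conjugation formula.
\end{abstract}

\maketitle

\section{Introduction and background}

Polynomial representatives of Schubert classes often have two descriptions,
one by factorizations of a permutation and one by tableaux. This paper
concerns the passage between the two for the $K$-theory of the affine
Grassmannian.

\subsection{Grothendieck polynomials and $k$-Schur functions}

Fomin and Kirillov \cite{FK} expressed stable Grothendieck polynomials
through decreasing factorizations in the $0$-Hecke algebra. Buch \cite{Buch}
converted these factorizations into set-valued tableaux by letting the
algebra act on partitions. In the affine setting, partitions are replaced by
$(k+1)$-cores and decreasing words by cyclically decreasing ones. The
length-additive factorizations then correspond to the $k$-tableaux of
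Lapointe and Morse \cite{LM,Lam}, which govern the $k$-Schur functions and
their duals.

\subsection{Affine Grothendieck polynomials}

Lam \cite{Lam} defined affine stable Grothendieck polynomials $G_w^{(k)}$
by dropping the requirement that lengths add. The main theorem of Morse
\cite[\S5]{Morse} is a weight-preserving bijection between the factorizations
of a grassmannian permutation $w_\lambda$ and her affine set-valued tableaux
of shape $\core(\lambda)$. It gives
\begin{equation}\label{main}
G^{(k)}_{w_\lambda}=\sum_{\alpha}\ \sum_{T\in\mathcal T^k_\alpha(\lambda)}
(-1)^{|\lambda|+|\alpha|}\,x^{\alpha}\,.
\end{equation}
Her proof first encodes a tableau as a chain of affine set-valued strips.
That encoding rests on a series of results about extremal cells and
$k$-bounded hooks of cores.

We prove the theorem without strips. A core is recorded by the positions of
the last beads on the runners of its abacus, and a generator of the
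$0$-Hecke algebra compares two of these positions. The contents $m_i$ of the
lowest cells filled by a cyclically decreasing factor therefore satisfy a
recurrence
$$
m_i=\max(b_i,\;m_{i-1}+1)\,.
$$
The conditions defining an affine set-valued tableau say exactly that the
generators in each factor are applied in order of increasing $m_i$. This is
Lemma~\ref{key}, and the bijection (Theorem~\ref{bijection}) follows at once.
The only background used is the standard dictionary between cores, abaci and
affine permutations in \S\ref{defs}.

The last two sections are not needed for \eqref{main}. They recover the
other theorems of \cite{Morse}: the description of tableaux by strips, the
row and column Pieri rules for the $k$-$K$-Schur functions $g^{(k)}_\lambda$,
and the formula
$$
\Omega g^{(k)}_\lambda=g^{(k)}_{\lambda^{\omega_k}}\,.
$$
In \cite{Morse} this formula comes from the column rule, which is proved by
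a sign-reversing involution on multisets of fillings. Here it comes from a
telescoping product, and the column rule is a corollary.

\subsection{Related work}

Building tableaux with operators on shapes is the method of
\cite{FG,Buch}. The correspondence between standard tableaux and words in
\S\ref{words} is Morse's \cite[\S4.1]{Morse}; we include a proof. The abacus
is classical \cite{JK}, and Assaf and Billey \cite{AB} use it to study
$k$-Schur functions. The length-additive case of Proposition~\ref{strips} is
the known description of weak strips \cite{LM,Lam,LLMS}, which we do not
assume.

Lam, Schilling and Shimozono \cite{LSS} obtained the row Pieri rule, in terms
of cyclically decreasing elements, from the $K$-theoretic Peterson subalgebra.
Later papers such as \cite{Tak,IIN} take that form of the rule as a definition.
A different model for $G_w^{(k)}$, by set-valued balanced labellings, is due
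to Yoo and Yun \cite{YY}. Lemma~\ref{newton} combines an inversion formula of
\cite{FK} with the observation that a short word omits a generator. Its
analogs in the affine nil-Temperley--Lieb and nilCoxeter algebras, and that
observation, go back to Postnikov \cite{Pos} and Lam \cite{Lam}. Our proof
of conjugation is modeled on Lam's treatment of the homogeneous case.

\section{Definitions}\label{defs}

Fix $k\geq1$, and put $n=k+1$ and $I=\mathbb Z/n\mathbb Z$.

\subsection{Partitions}

Rows of a shape are numbered from the bottom. The square in row $p$ and
column $q$ has {\it content} $q-p$, and its {\it residue} is the class of its
content in $I$. An addable or removable corner of residue $i$ is an
{\it $i$-corner}. We write $\Res(\gamma/\beta)$ for the set of residues in a
skew shape. A {\it horizontal strip} is a skew shape with no two cells in one
column. A {\it core} is a partition with no hook of length $n$.

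The {\it beads} of a partition $\delta$ are the integers $\delta_p-p$ for
$p\geq1$. There is an addable corner of content $c$ exactly when $c-1$ is a
bead and $c$ is not, and adding it moves this bead to $c$. There is a
removable corner of content $c$ exactly when $c$ is a bead and $c-1$ is not.
The partition is a core if and only if $c-n$ is a bead whenever $c$ is
\cite[\S2.7]{JK}. So if $b_i=b_i(\delta)$ is the largest bead of residue $i$
of a core $\delta$, then its beads of residue $i$ are all the integers
$c\equiv i$ with $c\leq b_i$.

Let $\s_i\delta$ be $\delta$ together with all its addable $i$-corners.

\begin{property}\label{abacus}
Let $\delta$ be a core, $a=b_{i-1}(\delta)+1$ and $b=b_i(\delta)$.
\begin{enumerate}
\item The addable $i$-corners of $\delta$ have the contents $c\equiv i$ with
$b<c\leq a$, and the removable ones have the contents $c\equiv i$ with
$a<c\leq b$. In particular, $\delta$ does not have $i$-corners of both kinds.
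\item $\s_i\delta$ is the core with $b_{i-1}=\min(a,b)-1$, with
$b_i=\max(a,b)$, and with all other $b_j$ as in $\delta$.
\end{enumerate}
\end{property}

\begin{proof}
For $c\equiv i$, the integer $c-1$ is a bead iff $c\leq a$, and $c$ is a bead
iff $c\leq b$. This gives (1). Moving the bead $c-1$ to $c$ for each
$c\equiv i$ with $b<c\leq a$ gives (2).
\end{proof}

\subsection{Affine permutations}

The affine symmetric group $\tilde S_n$ has Coxeter generators $s_i$ for
$i\in I$, and contains $S_n=\langle s_1,\dots,s_k\rangle$. An element $w$ is
{\it grassmannian} if it is the shortest element of $wS_n$; equivalently, no
reduced word for $w$ ends in a nonzero letter. Let $\mathcal P^k$ be the set
of partitions with parts at most $k$. For a core $\gamma$, let $\kbnd(\gamma)$
list the number of cells of hook length at most $k$ in each row, and put
$\|\gamma\|=|\kbnd(\gamma)|$. We use the following standard facts
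\cite{Las,LM}.
\begin{enumerate}
\item[(F1)] The map $\kbnd$ is a bijection from cores to $\mathcal P^k$, with
inverse denoted $\core$. If a core $\delta$ has an addable $i$-corner, then
$\|\s_i\delta\|=\|\delta\|+1$.
\item[(F2)] The group $\tilde S_n$ acts transitively on cores, with $s_i$
adding all addable or deleting all removable $i$-corners. The stabilizer of
$\emptyset$ is $S_n$. The grassmannian element $w_\lambda$ with
$w_\lambda\emptyset=\core(\lambda)$ has length $|\lambda|$.
\end{enumerate}

\subsection{Factorizations}

The $0$-Hecke algebra $K$, called the nil Hecke algebra in \cite{Morse}, is
generated over $\mathbb Z$ by elements $A_i$, $i\in I$, subject to
$A_i^2=-A_i$ and the braid relations of $\tilde S_n$. It has a basis
$\{A_w\}$, where $A_w$ is the product along any reduced word for $w$. Every
product of generators is $\pm A_w$ for some $w$.

Call an ordering $(i_1,\dots,i_r)$ of a set $S\subsetneq I$ {\it ascending} if
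$i$ comes before $i+1$ whenever both lie in $S$. This says that the reversed
word $i_r\cdots i_1$ is {\it cyclically decreasing}. Two ascending orderings
of $S$ differ by exchanges of commuting letters, so
$$
A_S=A_{i_r}\cdots A_{i_1}
$$
depends only on $S$. In this way cyclically decreasing permutations are
identified with proper subsets of $I$.

Throughout, $\alpha=(\alpha_1,\dots,\alpha_\ell)$ is a composition with
$0\leq\alpha_x\leq k$. An {\it $\alpha$-factorization} of $w$ is a sequence of
subsets $(S_1,\dots,S_\ell)$ with $|S_x|=\alpha_x$ and
$A_{S_\ell}\cdots A_{S_1}=\pm A_w$. The sign is necessarily
$(-1)^{|\alpha|-\ell(w)}$. Put $\hh_r=\sum_{|S|=r}A_S$ for $0\leq r\leq k$, and
$\hh_\alpha=\hh_{\alpha_\ell}\cdots\hh_{\alpha_1}$. Lam's definition is
\begin{equation}\label{defG}
G_w^{(k)}=\sum_\alpha\,(\text{coefficient of $A_w$ in $\hh_\alpha$})\;x^\alpha\,,
\end{equation}
where compositions that differ by trailing zeros are identified.

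\section{Affine set-valued tableaux}

\subsection{Definition}

A {\it set-valued filling} $T$ assigns a nonempty finite set of positive
integers to each cell of a shape, so that $\max X<\min Y$ when $X$ is below
$Y$ in a column, and $\max X\leq\min Y$ when $X$ is left of $Y$ in a row. Let
$T_{\leq x}$ be what remains after erasing the letters greater than $x$.

\begin{definition}[{\cite[\S3]{Morse}}]\label{asv}
A set-valued filling $T$ with letters $1,\dots,m$ is a standard affine
set-valued tableau of degree $m$ if, for each letter $x$, the shape of
$T_{\leq x}$ is a core and the cells containing $x$ are precisely its
removable $i$-corners for some $i$.

Cut $1,\dots,|\alpha|$ into consecutive blocks of sizes
$\alpha_1,\dots,\alpha_\ell$. A standard affine set-valued tableau of degree
$|\alpha|$ is an affine set-valued tableau of weight $\alpha$ if, in each block,
\begin{enumerate}
\item the lowest occurrences of the letters, read by rows from top to bottom
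and from left to right, are increasing;
\item the letters have distinct residues;
\item the cells containing the letters form a horizontal strip.
\end{enumerate}
The set of these tableaux with shape $\core(\lambda)$ is
$\mathcal T^k_\alpha(\lambda)$.
\end{definition}

\subsection{Tableaux as words}\label{words}

To perform {\it step $i$} on a core $\delta$ is to replace $\delta$ by
$\s_i\delta$ and to {\it mark} all removable $i$-corners of $\s_i\delta$. By
Property~\ref{abacus} there are three cases.
\begin{itemize}
\item If $\delta$ has an addable $i$-corner, the step marks exactly the cells
it adds.
\item If $\delta$ has a removable $i$-corner, the step marks cells but adds
none. We call it {\it idle}.
\item Otherwise the step marks nothing. We call it {\it illegal}.
\end{itemize}
A sequence $(i_1,\dots,i_m)$, performed from left to right on a core $\beta$,
is {\it legal} if none of its steps is illegal. If it ends at $\gamma$, it
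marks all of $\gamma/\beta$ and some removable corners of $\beta$. Hence the
marked cells form a skew shape $\gamma/\rho$.

\begin{proposition}\label{standard}
Writing $x$ in the cells marked by the $x$-th step is a bijection from legal
sequences leading from $\emptyset$ to a core onto standard affine set-valued
tableaux of that shape.
\end{proposition}

\begin{proof}
Each new letter is the largest so far and is put in removable corners. Thus a
legal sequence gives a standard tableau, and the residues of the letters
recover the sequence.

Conversely, let $x$ have residue $i$ in a standard tableau $T$, and put
$\delta=\shape(T_{\leq x-1})$ and $\gamma=\shape(T_{\leq x})$. The cells of
$\gamma/\delta$ are removable $i$-corners of $\gamma$, and so are addable to
$\delta$. Any other addable $i$-corner of $\delta$ would be addable to
$\gamma$, which is impossible because $\gamma$ has a removable $i$-corner.
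Therefore $\gamma=\s_i\delta$.
\end{proof}

The $A_w$ with $w$ not grassmannian span a left ideal of $K$. Let $V$ be the
quotient module. It has a basis indexed by cores, with $[\core(\lambda)]$ the
image of $A_{w_\lambda}$.

\begin{proposition}\label{action}
For any core $\beta$,
$$
A_{i_m}\cdots A_{i_1}[\beta]=(-1)^{m+\|\beta\|-\|\gamma\|}\,[\gamma]
$$
if $(i_1,\dots,i_m)$ is legal from $\beta$ and ends at $\gamma$. If the
sequence is not legal, the left side is zero.
\end{proposition}

\begin{proof}
It is enough to treat a single step $i$. Let $w$ be grassmannian with
$w\emptyset=\beta$. If $\beta$ has an addable $i$-corner, the shortest element
of $s_iwS_n$ has length $\ell(w)+1$ by (F1) and (F2). It is therefore $s_iw$,
and $A_i[\beta]=[\s_i\beta]$. If $\beta$ has a removable $i$-corner, the
previous case gives $[\beta]=A_i[s_i\beta]$, so $A_i[\beta]=-[\beta]$. In the
remaining case $s_iw\in wS_n\setminus\{w\}$. Then $s_iw$ is longer than $w$
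and not grassmannian, so $A_i[\beta]=0$.
\end{proof}

\subsection{Ordering a block}

Consider a legal ordering of a set $S\subsetneq I$, performed on a core
$\beta$. For $i\in S$, let $m_i$ be the largest content marked by step $i$.
By Property~\ref{abacus},
\begin{equation}\label{track}
\begin{gathered}
\text{$m_i$ is the value of $b_i$ just after step $i$,}\\
\text{and only the steps $i$ and $i+1$ can change $b_i$.}
\end{gathered}
\end{equation}
Call the ordering {\it admissible} if
\begin{enumerate}
\item[(H)] the marked cells form a horizontal strip, and
\item[(R)] the numbers $m_i$ increase along the ordering.
\end{enumerate}

Under Proposition~\ref{standard}, a block of letters satisfies
Definition~\ref{asv} exactly when its steps form an admissible ordering.
Indeed, (2) says that the steps are distinct, so that the letters of the block
share no cell, and (3) is (H). The lowest occurrence of a letter is the one of
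largest content, and a horizontal strip is read in order of increasing
content. Given (2) and (3), condition (1) is therefore (R).

\begin{lemma}\label{key}
Let $\beta$ be a core and $S\subsetneq I$.
\begin{enumerate}
\item[(a)] Every admissible ordering of $S$ is ascending.
\item[(b)] If $A_S[\beta]\neq0$, then every ascending ordering of $S$ is legal
and satisfies {\rm(H)}, and exactly one of them satisfies {\rm(R)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $i+1$ comes before $i$. Let $b$ be the value of $b_i$ between
these two steps, which is constant by \eqref{track}. By
Property~\ref{abacus}, step $i+1$ marks a cell $z$ of content $b+n+1$. If step
$i$ is idle, then $m_i=b<m_{i+1}$, contrary to (R). Otherwise step $i$ adds a
cell of content $b+n$. When $z$ was marked, the square directly above it was
the first vacant square of that content, and no cell of residue $i$ has been
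added since. So step $i$ marks the square above $z$, contrary to (H).

(b) An ascending ordering is legal by Proposition~\ref{action}. If it violated
(H), the skew shape of marked cells would contain a cell of some residue $i$
directly above one of residue $i+1$. The lower cell was removable when it was
marked, so step $i+1$ came before step $i$, a contradiction.

Put $m_j=b_j(\beta)$ for $j\notin S$. In an ascending ordering, \eqref{track}
shows that just before step $i$ we have $b_i=b_i(\beta)$ and
$b_{i-1}=m_{i-1}$. Thus
\begin{equation}\label{rec}
m_i=\max\bigl(b_i(\beta),\;m_{i-1}+1\bigr)\qquad(i\in S)\,.
\end{equation}
Since $S\neq I$, this recurrence determines the $m_i$, so they are the same
for all ascending orderings. They are distinct because $m_i\equiv i$. The only
candidate for (R) is therefore the ordering that sorts the solution of
\eqref{rec}. That ordering is ascending, since $m_i>m_{i-1}$ for $i\in S$, and
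hence it does satisfy (R).
\end{proof}

\begin{example}\label{ex}
Let $k=3$ and $\beta=(5,2,1)=\core(3,2,1)$, so that
$(b_0,b_1,b_2,b_3)=(4,-7,-2,-5)$. The admissible orderings of the six
two-element sets are as follows.
$$
\begin{array}{c|c|c|c}
\text{ordering}&\text{values }m_i&\text{idle steps}&\text{final core}\\ \hline
(1,2)&5,\,6&\text{none}&(7,4,1,1)\\
(3,1)&-1,\,5&\text{none}&(6,3,2,1)\\
(0,1)&4,\,5&0&(6,3,1,1)\\
(2,3)&-2,\,-1&2&(5,2,2)\\
(3,0)&-1,\,4&0&(5,2,2)\\
(2,0)&-2,\,4&2,\,0&(5,2,1)
\end{array}
$$
\end{example}

\section{Affine Grothendieck polynomials}

\begin{theorem}\label{bijection}
Let $\lambda\in\mathcal P^k$. Send $T\in\mathcal T^k_\alpha(\lambda)$ to
$(S_1,\dots,S_\ell)$, where $S_x$ is the set of residues of the letters in the
$x$-th block. This is a bijection from $\mathcal T^k_\alpha(\lambda)$ onto the
set of $\alpha$-factorizations of $w_\lambda$.
\end{theorem}

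\begin{proof}
We have seen that $T$ is the same thing as a succession of admissible
orderings, of sets $S_x$ of sizes $\alpha_x$, leading from $\emptyset$ to
$\core(\lambda)$. These orderings are ascending by Lemma~\ref{key}(a). So
$A_{S_\ell}\cdots A_{S_1}[\emptyset]=\pm[\core(\lambda)]$ by
Proposition~\ref{action}, which means that
$A_{S_\ell}\cdots A_{S_1}=\pm A_{w_\lambda}$.

Conversely, an $\alpha$-factorization of $w_\lambda$ determines cores
$\emptyset=\gamma^{(0)},\dots,\gamma^{(\ell)}=\core(\lambda)$ by
$A_{S_x}[\gamma^{(x-1)}]=\pm[\gamma^{(x)}]$. A preimage is a choice, for each
$x$, of an admissible ordering of $S_x$ starting from $\gamma^{(x-1)}$. By
Lemma~\ref{key} there is exactly one such choice.
\end{proof}

\begin{corollary}
Formula \eqref{main} holds for every $\lambda\in\mathcal P^k$.
\end{corollary}

\begin{proof}
Each $\alpha$-factorization of $w_\lambda$ contributes
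$(-1)^{|\alpha|-|\lambda|}x^\alpha$ to \eqref{defG}.
\end{proof}

\section{Horizontal strip characterization}

Given cores $\beta\subseteq\gamma$, let $U_i$ be the set of removable
$i$-corners of $\beta$ with no cell of $\gamma$ above them. In the language of
\cite{Morse}, these are the ones that are not $\gamma$-blocked.

\begin{definition}[{\cite[\S4.2]{Morse}}]
Let $0\leq r\leq k$, and let $\rho\subseteq\beta\subseteq\gamma$ be partitions
with $\beta$ and $\gamma$ cores. Put $N=\Res(\gamma/\beta)$ and
$M=\Res(\beta/\rho)$. The pair $(\gamma/\beta,\rho)$ is an affine set-valued
$r$-strip if
\begin{description}
\item[asv1] $\gamma/\rho$ is a horizontal strip;
\item[asv2] $\|\gamma\|-\|\beta\|=|N|=r-|M|$;
\item[asv3] $\beta/\rho$ consists of removable corners of $\beta$ and contains
$U_i$ for each $i\in M$.
\end{description}
\end{definition}

The next property is well known from the description of Bruhat order by
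containment of cores \cite{Las}. It also has a direct proof.

\begin{property}\label{monotone}
If $\gamma\subsetneq\delta$ are cores, then $\|\gamma\|<\|\delta\|$.
\end{property}

\begin{proof}
Choose $i$ so that $\delta$ has a removable $i$-corner. Deleting all removable
$i$-corners from each shape gives cores $\gamma^-\subseteq\delta^-$. If these
differ, then $\|\gamma\|\leq\|\gamma^-\|+1<\|\delta^-\|+1=\|\delta\|$ by
induction on $|\delta|$. If they agree, then $\gamma$ is $\delta^-$ or
$\s_i\delta^-=\delta$. So $\gamma=\delta^-$, and (F1) applies.
\end{proof}

\begin{proposition}\label{strips}
Fix a core $\beta$ and $0\leq r\leq k$. Given $S$ with $|S|=r$ and
$A_S[\beta]\neq0$, let an ascending ordering of $S$ lead from $\beta$ to
$\gamma$ and mark $\gamma/\rho$. Then $S\mapsto(\gamma/\beta,\rho)$ is a
bijection onto the affine set-valued $r$-strips with inner core $\beta$. Its
inverse is given by $S=\Res(\gamma/\rho)$.
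\end{proposition}

\begin{proof}
Both directions use the following observation.
\begin{enumerate}
\item[$(*)$] Let $\beta\subseteq\delta\subseteq\gamma$, where $\delta/\beta$
has no cell of residue $i$ or $i+1$ and $\gamma/\delta$ has none of residue
$i-1$. Then $U_i$ is the set of removable $i$-corners of $\delta$.
\end{enumerate}
Indeed, a square of residue $i$ lies in $\delta$ iff it lies in $\beta$, the
same holds for its right neighbor, and its upper neighbor lies in $\delta$ iff
it lies in $\gamma$.

Start with $S$. The steps that add cells are those in
$N=\Res(\gamma/\beta)$, so $\|\gamma\|-\|\beta\|=|N|$. By $(*)$, an idle step
$i$ marks exactly $U_i$, which is therefore nonempty. Hence
$\beta/\rho=\bigcup_{i\in S\setminus N}U_i$ and $M=S\setminus N$. This shows
that $\rho$ does not depend on the ordering, that (asv2) and (asv3) hold, and
that $S=\Res(\gamma/\rho)$. Lemma~\ref{key}(b) gives (asv1).

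Now start with a strip. The set $S=N\cup M$ has at most $r\leq k$ elements, so
it has an ascending ordering. Perform only the steps in $N$, in this order,
and let $\tilde\gamma$ be the result. The lower neighbor of a cell of
$\gamma/\beta$, if there is one, lies in $\beta$. Its left neighbor, if there
is one, either lies in $\beta$ or has a residue that comes earlier in $N$. By
induction along rows, each cell of $\gamma/\beta$ is present once the step
given by its residue is done. Thus $\gamma\subseteq\tilde\gamma$, while
$\|\tilde\gamma\|\leq\|\beta\|+|N|=\|\gamma\|$. By Property~\ref{monotone},
$\tilde\gamma=\gamma$, and so every step in $N$ adds cells.

Let $i\in M$, and let $\delta$ be the core produced by the steps in $N$ that
precede $i$. By (asv1) and (asv3), $U_i$ is the nonempty set of cells of
residue $i$ in $\beta/\rho$. By $(*)$, step $i$ on $\delta$ is idle and marks
exactly these cells. In particular $i\notin N$. Hence $|S|=r$, and the full
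ordering of $S$ is legal, ends at $\gamma$, and marks $\gamma/\rho$.
\end{proof}

Applying this to each factor in Theorem~\ref{bijection} gives Morse's
description of tableaux by strips.

\begin{corollary}
The set $\mathcal T^k_\alpha(\lambda)$ is in bijection with the sequences of
affine set-valued $\alpha_x$-strips $(\gamma^{(x)}/\gamma^{(x-1)},\rho^{(x)})$,
$1\leq x\leq\ell$, in which $\gamma^{(0)}=\emptyset$ and
$\gamma^{(\ell)}=\core(\lambda)$.
\end{corollary}

\section{Pieri rules}

\subsection{$k$-$K$-Schur functions}

Let $h_r$ and $e_r$ be the complete and elementary symmetric functions, and
let $\Lambda^{(k)}=\mathbb Z[h_1,\dots,h_k]$. As in \cite{Morse}, the
construction of $k$-$K$-Schur functions relies on two earlier results, a
symmetry and a triangularity.
\begin{enumerate}
\item[(F3)] The series $G_w^{(k)}$ are symmetric \cite{Lam}. Equivalently,
$\hh_1,\dots,\hh_k$ commute.
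\item[(F4)] For $\lambda,\mu\in\mathcal P^k$ with $|\lambda|=|\mu|$, the
number of $\lambda$-factorizations of $w_\mu$ is the $k$-Kostka number
$K^{(k)}_{\mu\lambda}$. It is $1$ if $\mu=\lambda$, and $0$ unless $\mu$
dominates $\lambda$ \cite{LM,Lam}.
\end{enumerate}
Put $\mathcal K^{(k)}_{\mu\lambda}=|\mathcal T^k_\lambda(\mu)|$. By
Theorem~\ref{bijection}, this vanishes if $|\mu|>|\lambda|$ and equals
$K^{(k)}_{\mu\lambda}$ if $|\mu|=|\lambda|$. The system
\begin{equation}\label{defg}
h_\lambda=\sum_{\mu\in\mathcal P^k}(-1)^{|\lambda|+|\mu|}\,
\mathcal K^{(k)}_{\mu\lambda}\,g^{(k)}_\mu\qquad(\lambda\in\mathcal P^k)
\end{equation}
is therefore unitriangular. It defines the basis $\{g^{(k)}_\mu\}$ of
$\Lambda^{(k)}$, which by \eqref{main} is dual to $\{G^{(k)}_{w_\mu}\}$ under
the Hall inner product.

By (F3), $h_r\mapsto\hh_r$ extends to a ring homomorphism $f\mapsto f(\hh)$
from $\Lambda^{(k)}$ to $K$. Define $\Phi:\Lambda^{(k)}\to V$ by
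$\Phi(f)=f(\hh)[\emptyset]$. Theorem~\ref{bijection} gives
$\Phi(h_\lambda)=\sum_\mu(-1)^{|\lambda|+|\mu|}
\mathcal K^{(k)}_{\mu\lambda}[\core(\mu)]$. Comparing with \eqref{defg}, we get
\begin{equation}\label{phi}
\Phi\bigl(g^{(k)}_\mu\bigr)=[\core(\mu)]\,.
\end{equation}
In particular, $\Phi$ is bijective.

\subsection{Row Pieri rule}

Let $\mathcal H^k_{\lambda,r}$ be the set of pairs $(\mu,\rho)$ for which
$(\core(\mu)/\core(\lambda),\rho)$ is an affine set-valued $r$-strip.

\begin{theorem}\label{row}
For $\lambda\in\mathcal P^k$ and $1\leq r\leq k$, we have $g_r^{(k)}=h_r$ and
$$
g_r^{(k)}\,g_\lambda^{(k)}=\sum_{(\mu,\rho)\in\mathcal H^k_{\lambda,r}}
(-1)^{|\lambda|+r-|\mu|}\,g_\mu^{(k)}\,.
$$
\end{theorem}

\begin{proof}
By \eqref{phi} and Propositions~\ref{action} and~\ref{strips},
$$
\Phi\bigl(h_r\,g^{(k)}_\lambda\bigr)=\sum_{|S|=r}A_S[\core(\lambda)]
=\sum_{(\mu,\rho)\in\mathcal H^k_{\lambda,r}}
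(-1)^{|\lambda|+r-|\mu|}\,[\core(\mu)]\,.
$$
Apply $\Phi^{-1}$. For $\lambda=\emptyset$ the only strip is the row $(r)$,
which shows that $h_r=g_r^{(k)}$.
\end{proof}

For instance, the six rows of Example~\ref{ex} give
$$
g^{(3)}_2\,g^{(3)}_{3,2,1}=g^{(3)}_{3,3,1,1}+g^{(3)}_{3,2,2,1}
-g^{(3)}_{3,2,1,1}-2g^{(3)}_{3,2,2}+g^{(3)}_{3,2,1}\,,
$$
in agreement with \cite[\S7.1]{Morse}.

\subsection{Conjugation and the column Pieri rule}

Write $\gamma'$ for the transpose of $\gamma$, and let
$\lambda^{\omega_k}=\kbnd(\core(\lambda)')$. Let $\Omega$ be the ring
endomorphism of $\Lambda^{(k)}$ given by
$$
\Omega h_r=\sum_{j=1}^r\binom{r-1}{j-1}e_j\qquad(1\leq r\leq k)\,.
$$
Let $\ee_r\in K$ be obtained from $\hh_r$ by reversing each product $A_S$.

\begin{lemma}\label{newton}
For $1\leq r\leq k$, we have $\ee_r=(\Omega h_r)(\hh)$.
\end{lemma}

\begin{proof}
We work with power series in $u$. Put $v=u/(u-1)$, so that
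$(1+vA_i)(1+uA_i)=1$. Put $H=\sum_{r=0}^k\hh_rv^r$ and
$E=\sum_{r=0}^k\ee_ru^r$. For $j\in I$, setting $A_j=0$ defines a ring
endomorphism $\pi_j$ of $K$. It fixes $A_w$ if the reduced words of $w$ omit
$j$, and kills $A_w$ otherwise. We have
$$
\pi_j(HE)=(1+vA_{j+k})\cdots(1+vA_{j+1})\,(1+uA_{j+1})\cdots(1+uA_{j+k})=1\,.
$$
Modulo $u^{k+1}$, the product $HE$ involves only elements $A_w$ with
$\ell(w)\leq k$, and each of these is fixed by some $\pi_j$. Hence
$HE\equiv1 \pmod{u^{k+1}}$. On the other hand,
$$
\Bigl(\sum_{r=0}^k h_rv^r\Bigr)^{-1}
\equiv\sum_{j=0}^k e_j\Bigl(\frac{u}{1-u}\Bigr)^j
\equiv\sum_{r=0}^k(\Omega h_r)\,u^r \pmod{u^{k+1}}\,.
$$
Substitute $\hh_r$ for $h_r$, and use the uniqueness of the inverse of $H$.
\end{proof}

\begin{theorem}\label{omega}
For $\lambda\in\mathcal P^k$, we have
$\Omega g^{(k)}_\lambda=g^{(k)}_{\lambda^{\omega_k}}$.
\end{theorem}

\begin{proof}
Define a linear map $\tau:V\to V$ by $\tau[\gamma]=[\gamma']$. Transposition
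negates residues, so $\tau A_i=A_{-i}\tau$ on $V$ by Proposition~\ref{action}.
Negation turns an ascending ordering of $S$ into the reverse of an ascending
ordering of $-S$. Thus $\tau\hh_r=\ee_r\tau$ on $V$. Since $\tau$ fixes
$[\emptyset]$, Lemma~\ref{newton} gives $\tau\Phi(f)=\Phi(\Omega f)$ for all
$f\in\Lambda^{(k)}$. Now take $f=g^{(k)}_\lambda$ and use \eqref{phi}.
\end{proof}

\begin{corollary}
For $\lambda\in\mathcal P^k$ and $1\leq r\leq k$,
$$
g^{(k)}_{1^r}\,g^{(k)}_\lambda=\sum_{(\mu,\rho)\in\mathcal E^k_{\lambda,r}}
(-1)^{|\lambda|+r-|\mu|}\,g^{(k)}_\mu\,,
$$
where $\mathcal E^k_{\lambda,r}=\{(\mu,\rho):
(\mu^{\omega_k},\rho')\in\mathcal H^k_{\lambda^{\omega_k},r}\}$.
\end{corollary}

\begin{proof}
The map $\omega_k$ is a size-preserving involution that sends $(r)$ to
$(1^r)$. Apply $\Omega$ to the expansion of
$g_r^{(k)}g^{(k)}_{\lambda^{\omega_k}}$ given by Theorem~\ref{row}.
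\end{proof}

\end{document}
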